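\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\RR}{{\mathsf R}}
\newcommand{\spl}{{\mathfrak s}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\st}{\operatorname{st}}
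\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\infl}{\operatorname{infl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{Matrix factorizations, field theories with coefficients and the dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polishchuk and Vaintrob associated with a quasihomogeneous isolated singularity $w$ and a symmetry group $G$ a cohomological field theory over the representation ring of $G$. Its component at the identity gives the algebraic Fan--Jarvis--Ruan--Witten theory. We determine the other components, in all genera and all sectors: the component at $h\in G$ is an explicit Givental transform of copies of the reduced theory of the fixed subspace of $h$. For invertible $w$ and maximal $G$ we deduce a mirror theorem for the whole theory. The mirror potential is the sum of the dilogarithms of the monomials of the Berglund--H\"ubsch transpose, and the state space is the algebra of its Bethe equations. We also identify the specialization of Gromov--Witten theory that corresponds to an element without fixed vectors.
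\end{abstract}

\tableofcontents

\section*{Introduction}

A cohomological field theory (CohFT) is a system of classes on the moduli spaces $\Mb_{g,r}$, multilinear in $r$ vectors of a state space and compatible with gluing of curves. Fan, Jarvis and Ruan \cite{FJR} constructed such a theory from a quasihomogeneous polynomial $w$ on $V=\A^n$ with an isolated singularity and a finite group $G$ of its diagonal symmetries. It is the Landau--Ginzburg analog of Gromov--Witten theory.

The algebraic construction of Polishchuk and Vaintrob \cite{PV} produces a larger object. It comes from functors between equivariant categories, so it is a CohFT over the ring $R=\C[\widehat G]$ and has a component $\La^h$ for every $h\in G$. The counterpart of the theory of \cite{FJR} is the \emph{reduced} theory, which is $\La^1$ twisted by a Todd class. The meaning of the remaining components was left open in \cite{PV}. It was suggested there that in the Calabi--Yau case they are related to specializations of Gromov--Witten invariants.

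Mirror symmetry is well understood for the reduced theory when $w=\sum_i\prod_jx_j^{E_{ij}}$ is invertible and $G$ is maximal. The mirror is the transpose \cite{BH}
$$w^T=m_1+\ldots+m_n,\qquad m_j=\prod_i u_i^{E_{ij}}.$$
Krawitz \cite{Kr} compared the Frobenius algebras. The theorem in all genera is due to He, Li, Shen and Webb \cite{HLSW} for the analytic theory (with the exception of certain chains) and to He, Polishchuk, Shen and Vaintrob \cite{HPSV} for the reduced algebraic one. The polynomial $w^T$ does not account for the $R$-module structure, for the components with $h\ne1$, or for the Todd class.

In this paper we describe the theory over $R$. Our first result holds for every pair $(w,G)$ and arbitrary insertions. Let $w'$ be the restriction of $w$ to $V^h$, and let $G'=G/K$ be the group by which $G$ acts on $V^h$. We prove that \emph{$\La^h$ is obtained from $|K|$ rescaled copies of the reduced theory of $(w',G')$ by an explicit diagonal element of Givental's group} (Theorems \ref{fixed-thm} and \ref{giv-thm}). Thus the theory with coefficients is determined by the reduced theories of the fixed subspaces.

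Our second result is a mirror theorem for invertible $w$ and maximal $G$. Let $t_j\in R$ be the character of the coordinate function $x_j$. We prove that \emph{the state space is isomorphic, as an $R$-algebra, to}
$$\BB=\C[u_1,\ldots,u_n]\Big/\Big(\frac{1-\prod_j(1-m_j)^{E_{ij}}}{u_i}\ :\ 1\le i\le n\Big),\qquad t_j=1-m_j .$$
The relations are the exponentiated critical point equations, or Bethe equations, of the multivalued function
$$\WW=\Li_2(m_1)+\ldots+\Li_2(m_n).$$
Moreover, \emph{the whole CohFT is the Saito--Givental theory of $\WW$, with amplitudes given by monomials times the quantum dilogarithms of the $m_j$} (Theorem \ref{mirror-thm} and Corollary \ref{ring-cor}). The critical point $u=0$ gives $\La^1$, including its Todd class. The other solutions of the Bethe equations give the other components.

Finally, let $(w,G)$ be arbitrary and $V^h=0$. Then $\La^h$ has a mirror of the same kind on a torus. With a different volume form, this mirror computes the Chern characters of the equivariant virtual structure sheaves of $[V/G]$, specialized at $h$ (Theorem \ref{gw-thm}). This gives a precise form to the suggestion of \cite{PV}.

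These results have definite limits. The reduced theory is an input, and for it we use the mirror theorem of \cite{HPSV}. We do not compute reduced theories of nonmaximal groups, and we do not address the comparison with the analytic construction.

Several of the ideas have precedents. The fixed point argument is modeled on Thomason's formula \cite{Th}. The closest earlier work is that of Gu\'er\'e \cite{Gu2}, who applied localization for finite groups to the narrow $K$-theoretic classes of the quintic and obtained congruences. The passage from Riemann--Roch to Givental's action follows \cite{CG}, \cite{CZ} and \cite{JPPZ}. The comparison of spin structures with $G$-bundles is an analog of the correspondence of Lee, Priddis and Shoemaker \cite{LPS}. Dilogarithmic potentials and $q$-deformed integrals are familiar from three-dimensional gauge theory and quantum $K$-theory of toric varieties (see \cite{NS}, \cite{JM}, \cite{Gi2}). The integral in Lemma \ref{mellin-lem} is a formal version of the Fourier transform of the quantum dilogarithm \cite{FKV}.

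Section \ref{prelim-sec} recalls the construction of \cite{PV} and three operations on CohFTs. In Section \ref{fixed-sec} we prove the fixed point formula, and in Section \ref{mirror-sec} the mirror theorem. Section \ref{ex-sec} treats the Calabi--Yau case and simple singularities.

\bigskip\noindent
{\it Notation and conventions}. We work over $\C$. State spaces are $\Z/2$-graded, with the usual sign rule. We write $B_l(s)$ for the Bernoulli polynomials, $B_l=B_l(0)$, and $\Li_k(x)=\sum_{a\ge1}x^a/a^k$. For a diagonal matrix $\ga$ of finite order, $\theta(\ga)\in[0,1)^n$ is defined by $\ga=\exp(2\pi i\theta(\ga))$. Section numbers in \cite{PV} refer to the arXiv version.

\section{Field theories from matrix factorizations}\label{prelim-sec}

\subsection{The theory with coefficients}\label{PV-sec}

Let $w$ have degree one for weights $0<q_j<1$ of the variables, and put $q=(q_1,\ldots,q_n)$. Let $G$ be a finite group of diagonal symmetries containing $J=\exp(2\pi iq)$. Let $\Ga$ be the group generated by $G$ and the grading torus, and $\chi$ the character by which $\Ga$ rescales $w$. We denote by $t_j\in\widehat G$ the inverse of the $j$th coordinate character. For $h\in G$, let $\pi_h:R\to\C$ be evaluation at $h$ and $e_h\in R$ the corresponding idempotent.

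The state space is $\HH=\bigoplus_{\ga\in G}\HH_\ga$, where $\HH_\ga=HH_*(\MF_\Ga(V^\ga,w))$. By \cite[Thm.~2.6.1]{PV},
\begin{equation}\label{state-eq}
e_h\HH_\ga\simeq H(w|_{V^\ga\cap V^h})^G,
\end{equation}
where $H(F)=\Om^{\rm top}/dF\wedge\Om^{{\rm top}-1}$. Taking global sections of the tensor product of factorizations of $-w$ and $w$ induces a perfect $R$-valued pairing on Hochschild homology \cite[Sec.~2.7]{PV}. These two facts do not require the action of $G$ to be faithful.

Let $S=S^{\rm rig}_g(\ga_1,\ldots,\ga_r)$ be the moduli stack of rigidified $\Ga$-spin curves, with universal curve $\pi$, line bundles $\LL_1,\ldots,\LL_n$ and projection $\st:S\to\Mb_{g,r}$. By \cite[Prop.~3.3.1]{PV}, it is nonempty exactly when
\begin{equation}\label{sel-eq}
\ga_1\cdots\ga_r=J^{2g-2+r}.
\end{equation}
The spin structures of a given type on a smooth curve $C$ form a torsor under $H^1(C,G)$, and
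\begin{equation}\label{rank-eq}
-\rk R\pi_*\LL_j=(g-1)(1-2q_j)+\sum_{i=1}^r\big(\theta_j(\ga_i)-q_j\big).
\end{equation}

In \cite[Sec.~4.2]{PV} one chooses resolutions $R\pi_*\LL_j=[A_j\to B_j]$ and forms $p:X=\tot(\bigoplus A_j)\to S$. There is an evaluation map $Z:X\to\prod V^{\ga_i}$, and the differentials give a section $\beta$ of $p^*\bigoplus B_j$. Each monomial $M$ of $w$ gives a section of $\chi\ot p^*\bigoplus B_j^\vee$ whose $j$th component has the multidegree of $\partial_jM$. It is constructed from the bundles $\LL_j$ occurring in $M$ alone. Let $\alpha$ be the sum of these sections, weighted by the coefficients of $w$. All these data are $\Ga$-equivariant, with $\Ga$ acting trivially on $S$. The Koszul factorization $\{-\alpha,\beta\}$ defines the functor
$$\Phi(\mathcal E)=p_*\big(Z^*\mathcal E\ot\{-\alpha,\beta\}\big),\qquad \mathcal E\in\MF_\Ga\Big(\prod V^{\ga_i},\ \bigoplus w|_{V^{\ga_i}}\Big).$$
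The factorization of $0$ being pushed forward is supported on the zero section. The functor does not depend on the choices \cite[Sec.~4.3]{PV}.

The external tensor product, the functor $\Phi$ and the Hochschild--Kostant--Rosenberg (HKR) map induce an $R$-multilinear map
$$\phi:\HH_{\ga_1}\times\ldots\times\HH_{\ga_r}\to H^*(S)\ot R .$$
The HKR map commutes with pull-backs and turns tensoring with a bundle into multiplication by its Chern character. Put $\phi^{tw}=\prod_j\Td(R\pi_*\LL_j)^{-1}\cdot\pi_1\phi$, and write $\langle a\rangle=\st_*a/\deg\st$. The theories
$$\La^h_{g,r}=|G|^g\langle\pi_h\phi\rangle,\qquad \La^{\red}_{g,r}=|G|^g\langle\phi^{tw}\rangle$$
have state spaces $e_h\HH$ and $e_1\HH$, and their units come from $1\in\HH_J=R$.\footnote{We include the factor $|G|^g$, as in \cite{FJR} and \cite{Gu1}; by Lemma \ref{av-lem}, this is the normalization required at nonseparating nodes. We omit the factor $\exp(\pi i\widetilde D_g)$ used in \cite{PV} for the reduced theory. It changes the theory by a similarity in the sense of Section \ref{op-sec}.}

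We need the gluing property before averaging. Let $\rho_\ga$ be a gluing map of rigidified moduli stacks, joining markings of types $\ga$ and $\ga^{-1}$. Let $\Delta_\ga\in e_1\HH_\ga\ot e_1\HH_{\ga^{-1}}$ be the corresponding part of the inverse of the metric. By \cite[Sec.~5.2, 5.3]{PV},
\begin{equation}\label{glue-eq}
\rho_\ga^*\phi^{tw}(x_1,\ldots,x_r)=\phi^{tw}(x_1,\ldots,x_r,\Delta_\ga),
\end{equation}
with a product of two factors on the right for a separating node. Normalizing a node changes $R\pi_*\LL_j$ by a trivial bundle at most. Hence $\ch_k(R\pi_*\LL_j)$ is additive under gluing for $k\ge1$.

Let $\xi:D\to\Mb_{g,r}$ be a gluing map. The fiber product $S\times_{\Mb_{g,r}}D$ is the disjoint union of the substacks $D_\ga$ on which the first branch has type $\ga$. We keep their possibly nonreduced structure, and write $\xi_{\ga*}$ for the push-forward from $D_\ga$ to $S$.

\begin{lem}\label{av-lem}
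For a class $a$ on a nonempty $D_\ga$ one has $\langle\xi_{\ga*}a\rangle=\epsilon\,\xi_*\langle\rho_\ga^*a\rangle$, where $\epsilon=1$ for a separating node and $\epsilon=|G|^{-1}$ otherwise.
\end{lem}

\begin{proof}
The map $\rho_\ga$ covers the components of $D_\ga$ with the same degree, so the formula holds with $\epsilon=\deg(D_\ga/D)/\deg\st$. Since $\st$ is flat, this ratio is the proportion of spin structures on a nearby smooth curve having type $\ga$ along the vanishing cycle. For a separating cycle the type is determined by \eqref{sel-eq}. For a nonseparating cycle the evaluation $H^1(C,G)\to G$ is onto, so all types occur equally often.
\end{proof}

\subsection{Operations on CohFTs}\label{op-sec}

We call two CohFTs with unit \emph{similar} if
$$\Om'_{g,r}=c^{g-1}\,\Om_{g,r}\circ a^{\ot r}$$
for some $c\in\C^*$ and some linear isomorphism $a$ preserving the units.

Let $\RR(z)=1+O(z)$ be a series of endomorphisms of the state space with $\RR(z)\RR^*(-z)=1$. We write $\RR.\Om$ for Givental's action, in the unit-preserving form of \cite[Sec.~2]{PPZ}. It is a left action, given by a finite sum over stable graphs in which a leg carries $\RR^{-1}(\psi)$. A similarity that intertwines two such series is also a similarity of the transformed theories.

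\begin{defi}
Let $G\to G'=G/K$ be a quotient, written $\ga\mapsto\ga'$. Let $\Om'$ be a CohFT on $\bigoplus_{\ga'\in G'}H'_{\ga'}$ which has its unit in $H'_{J'}$ and vanishes unless \eqref{sel-eq} holds in $G'$. The \emph{induced theory} $\Ind\Om'$ has state space $\bigoplus_{\ga\in G}H'_{\ga'}$. Its value on $(\ga_1,x_1),\ldots,(\ga_r,x_r)$ is $|K|^g\,\Om'_{g,r}(x_1,\ldots,x_r)$ if \eqref{sel-eq} holds in $G$, and zero otherwise.
\end{defi}

\begin{lem}\label{ind-lem}
The theory $\Ind\Om'$ is a direct sum of $|K|$ CohFTs similar to $\Om'$.
\end{lem}

\begin{proof}
Extend each character of $K$ to a character $\eta$ of $G$. By orthogonality of characters, the value above equals
$$\sum_\eta\big(|K|\,\eta(J)^{-2}\big)^{g-1}\,\Om'_{g,r}\big(\eta(\ga_1/J)x_1,\ldots,\eta(\ga_r/J)x_r\big).$$
The map $(\ga,x)\mapsto(\eta(\ga/J)x)_\eta$ is bijective and sends $(J,1)$ to $(1,\ldots,1)$.
\end{proof}

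\section{The fixed point formula}\label{fixed-sec}

Throughout this section $(w,G)$ is arbitrary. We fix $h\in G$ and put
$$\tau_j=t_j(h),\qquad I=\{j:\tau_j=1\},\qquad w'=w|_{V^h}.$$
The polynomial $w'$ has an isolated singularity (see \cite[Sec.~2.6]{PV}). Let $K\subset G$ be the subgroup acting trivially on $V^h$. It contains $h$. Put $G'=G/K$ and $\Ga'=\Ga/K$. Objects attached to $(w',G')$ carry a prime. If $V^h=0$, then $G'=1$, $S'=\Mb_{g,r}$ and $\phi'=1$.

\subsection{Restriction of the state space}

\begin{lem}\label{koszul-lem}
Let $p:X=\tot(A'\oplus A'')\to S$ be a sum of $\Ga$-equivariant bundles over a moduli stack as above, or over a point, and let $p':X'=\tot(A')\to S$. Let $\mathcal F$ be a dg-functor with values in $\Ga$-equivariant factorizations of $0$ on $X$ supported on the zero section. Then the maps induced on Hochschild homology satisfy
$$\lambda_{-1}(A''^\vee)\cdot(p_*\mathcal F)_*=\big(p'_*(\mathcal F|_{X'})\big)_*.$$
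\end{lem}

\begin{proof}
Let $\mathcal K$ be the Koszul resolution of $\mathcal O_{X'}$ on $X$. The natural map $p_*(\mathcal F\ot\mathcal K)\to p'_*(\mathcal F|_{X'})$ is a quasi-isomorphism. The stupid filtration of $\mathcal K$ gives a finite filtration of the functor $p_*(\mathcal F\ot\mathcal K)$ with quotients $\bigwedge^kA''^\vee\ot p_*\mathcal F[k]$. By the support condition, all these functors take values in complexes with coherent cohomology. The map induced on Hochschild homology is additive in exact triangles of functors (see \cite{Ke} and \cite[Appendix]{PV}), and the formula follows.
\end{proof}

The group $K$ acts trivially on $V^\ga\cap V^h$. Hence $\MF_\Ga(V^\ga\cap V^h,w')$ is the direct sum, over the characters of $K$, of twists of $\MF_{\Ga'}(V^\ga\cap V^h,w')$. Its Hochschild homology is therefore $\HH'_{\ga'}\ot_{R'}R$. Let $\infl$ be the inclusion of $\HH'_{\ga'}$, and let $\iota^*$ be the map from $\HH_\ga$ induced by restriction of factorizations.

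\begin{lem}\label{res-lem}
There is a unique isomorphism $\varrho:e_h\HH_\ga\to e_1\HH'_{\ga'}$ such that $\iota^*x=e_h\infl(\varrho x)$. It preserves the unit.
\end{lem}

\begin{proof}
Since $h\in K$, the restriction of $\pi_h$ to $R'$ is $\pi_1$. Thus $e_h\infl$ identifies $e_1\HH'_{\ga'}$ with $e_h(\HH'_{\ga'}\ot_{R'}R)$. By \eqref{state-eq}, this space has the same dimension as $e_h\HH_\ga$. It remains to see that $\iota^*$ is injective on $e_h\HH_\ga$.

Apply Lemma \ref{koszul-lem} to the tensor product of factorizations of $-w$ and $w$ on $V^\ga$. For the canonical pairings we get
$$(\iota^*y,\iota^*x)=\prod_{j\notin I,\ \ga_j=1}(1-t_j)\cdot(y,x).$$
The product does not vanish at $h$, and the pairing on the right is perfect. This proves injectivity. For $\ga=J$ the map $\iota^*$ is the identity of $R$.
\end{proof}

\subsection{The formula on the moduli of spin curves}

For $\tau\in\C^*$ let $\Td_\tau$ be the multiplicative characteristic class given by
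$$\Td_\tau(x)=\frac1{1-\tau e^{-x}}\quad(\tau\neq1),\qquad \Td_1(x)=\frac{x}{1-e^{-x}}.$$
It is invertible, so it is defined on perfect complexes.

Push-out along $\Ga\to\Ga'$, followed by removal of the stabilizers that act trivially, gives a map $f:S\to S'$. It commutes with the gluing maps, and $R\pi_*\LL_j=f^*R\pi_*\LL'_j$ for $j\in I$. The map $H^1(C,G)\to H^1(C,G')$ is onto, and so is the map on rigidifications. Hence, if $S$ is nonempty, $f$ has the same degree over all components of $S'$, and
\begin{equation}\label{av-f-eq}
\langle f^*a\rangle=\langle a\rangle .
\end{equation}

\begin{thm}\label{fixed-thm}
For all $g$ and all $x_i\in e_h\HH_{\ga_i}$ one has in $H^*(S)$
$$\pi_h\phi(x_1,\ldots,x_r)=\prod_{j=1}^n\Td_{\tau_j}(R\pi_*\LL_j)\cdot f^*\phi'^{\,tw}(\varrho x_1,\ldots,\varrho x_r).$$
\end{thm}

\begin{proof}
Write $\bigoplus A_j=A'\oplus A''$ and $\bigoplus B_j=B'\oplus B''$, according to whether or not $j\in I$. We restrict $\{-\alpha,\beta\}$ to $X'=\tot(A')$.

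The component of $\beta$ in $B''$ is linear in $A''$, so it vanishes on $X'$. The element $h$ acts trivially on $X'$ and has no invariant vectors in $\chi\ot B''^\vee$. Since $\alpha$ is invariant, its component in $\chi\ot B''^\vee$ also vanishes on $X'$. Now let $j\in I$, and let $M$ be a monomial of $w$ that does not occur in $w'$. Then $\partial_jM$ is divisible by a variable outside $I$, so $M$ contributes nothing to $\alpha_j|_{X'}$. Therefore
$$\{-\alpha,\beta\}|_{X'}=\{-\alpha',\beta'\}\ot\bigoplus_k{\bigwedge}^kB''^\vee[k],$$
where $(\alpha',\beta')$ are the data of \cite[Sec.~4.2]{PV} for $w'$ and the family of $\Ga'$-spin curves over $S$. The restriction of $Z$ to $X'$ is the evaluation map of that family, followed by the inclusion into $\prod V^{\ga_i}$.

Let $\widetilde\Phi$ be the functor defined by $\{-\alpha',\beta'\}$ on $\Ga$-equivariant factorizations. Lemma \ref{koszul-lem} gives
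\begin{equation}\label{lef-eq}
\lambda_{-1}(A''^\vee)\cdot\Phi_*=\lambda_{-1}(B''^\vee)\cdot\widetilde\Phi_*\circ\iota^*.
\end{equation}
By independence of choices and base change, $\widetilde\Phi$ agrees with $f^*\Phi'$ on factorizations inflated from $\Ga'$. Both restriction and inflation commute with external tensor products. By Lemma \ref{res-lem} and $R$-linearity, the value of $\pi_h\widetilde\Phi_*\iota^*$ on $x_1,\ldots,x_r$ is thus, after the HKR map,
$$f^*\pi_1\phi'(\varrho x_1,\ldots,\varrho x_r)=\prod_{j\in I}\Td_1(R\pi_*\LL_j)\cdot f^*\phi'^{\,tw}(\varrho x_1,\ldots,\varrho x_r).$$
For $j\notin I$ we have $\pi_h\ch\lambda_{-1}(A_j^\vee)=\Td_{\tau_j}(A_j)^{-1}$, and likewise for $B_j$. These classes are invertible, so \eqref{lef-eq} gives the result.
\end{proof}

\subsection{The formula in terms of Givental's action}

Define $c_k(\tau)$ by $\log\big(\Td_\tau(x)/\Td_\tau(0)\big)=\sum_{k\ge1}c_k(\tau)x^k/k!$. For $\tau\ne1$ we have $c_k(\tau)=(-1)^k\Li_{1-k}(\tau)$. Put
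$$\ell_\tau(s,z)=\exp\Big(-\sum_{k\ge1}c_k(\tau)\frac{B_{k+1}(s)}{(k+1)!}z^k\Big).$$
The standard identities for Bernoulli polynomials give
\begin{equation}\label{ell-eq}
\ell_\tau(s+1,z)=\frac{\Td_\tau(0)}{\Td_\tau(sz)}\,\ell_\tau(s,z),\qquad \ell_\tau(s,z)\,\ell_\tau(1-s,-z)=1 .
\end{equation}
In particular, $\ell_\tau(1,z)=\ell_\tau(0,z)$. On a state space graded by $G$ we define $\RR_h(z)$ by letting
$$\RR_h(z)^{-1}\ \text{ act on the sector $\ga$ as }\ \prod_{j=1}^n\ell_{\tau_j}(\theta_j(\ga),z).$$
By \eqref{ell-eq}, it satisfies $\RR_h(z)\RR_h^*(-z)=1$ for any metric that pairs the sectors $\ga$ and $\ga^{-1}$.

\begin{thm}\label{giv-thm}
The theory $\La^h$ is similar to $\RR_h.\Ind\La^{\red}(w',G')$. For any choice of the logarithms of $1-\tau_j$, $j\notin I$, the similarity is given by
$$c=\prod_{j\notin I}(1-\tau_j)^{1-2q_j},\qquad a|_{e_h\HH_\ga}=\prod_{j\notin I}(1-\tau_j)^{\theta_j(\ga)-q_j}\cdot\varrho .$$
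\end{thm}

\begin{proof}
Put $Y=\sum_j\sum_{k\ge1}c_k(\tau_j)\ch_k(R\pi_*\LL_j)$. Then
$$\prod_j\Td_{\tau_j}(R\pi_*\LL_j)=e^Y\prod_{j\notin I}(1-\tau_j)^{-\rk R\pi_*\LL_j}.$$
By \eqref{rank-eq}, the last product accounts for $c$ and for the scalars in $a$. Consider the classes
$$\Om^\varepsilon_{g,r}=|G|^g\big\langle e^{\varepsilon Y}f^*\phi'^{\,tw}\big\rangle .$$
By \eqref{av-f-eq}, $\Om^0=\Ind\La^{\red}(w',G')$. In view of Theorem \ref{fixed-thm}, we have to show that $\Om^1=\RR_h.\Om^0$.

Let $\sum_kr_k(\ga)z^k$ be the eigenvalue of $\log\RR_h$ on the sector $\ga$. Since $r_k(\ga^{-1})=(-1)^{k+1}r_k(\ga)$, the quotient
$$P_\ga=\sum_{k\ge1}\frac{r_k(\ga)\psi^k+r_k(\ga^{-1})\psi'^k}{\psi+\psi'}$$
is a power series in the cotangent classes at the two branches of a node. A power of $\LL_j$ is a power of $\omega^{\log}$, with ratio of exponents $q_j$. So Chiodo's formula \cite{Ch} for $\ch_k(R\pi_*\LL_j)$ applies, and it gives
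$$Y=\sum_kr_k(J)\kappa_k-\sum_{i,k}r_k(\ga_i)\psi_i^k+\frac12\sum_{\xi}\sum_{\ga}\xi_{\ga*}P_\ga .$$
Here $\xi$ runs over the gluing maps with ordered branches. The order of the stabilizer of the node, which appears in \cite{Ch}, is absorbed in the multiplicity of $D_\ga$.

Now use \eqref{glue-eq} for $w'$, the additivity of $Y$ and Lemma \ref{av-lem}. We obtain
$$\frac{d\Om^\varepsilon}{d\varepsilon}=\Big(\sum_kr_k(J)\kappa_k-\sum_{i,k}r_k(\ga_i)\psi_i^k\Big)\Om^\varepsilon+\frac12\sum_{\xi,\ga}\xi_*\big(P_\ga\cdot\Om^\varepsilon(\ldots,\Delta'_{\ga'})\big),$$
where $\Delta'_{\ga'}$ is placed in the sectors $\ga$ and $\ga^{-1}$.

The family $\exp(\varepsilon\log\RR_h).\Om^0$ satisfies the same equation. Indeed, the terms with $\psi_i$ and $P_\ga$ are the leg and edge terms of the infinitesimal action. The remaining term of that action inserts $r_k(J)\psi^{k+1}$ times the unit at a new marking and forgets this marking. By the unit axiom, it is multiplication by $r_k(J)\kappa_k$. The right side of the equation raises cohomological degree, so a solution is determined by its value at $\varepsilon=0$.
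\end{proof}

\begin{cor}\label{taut-cor}
If the reduced theory of $(w',G')$ takes tautological values, then so does $\La^h$. If $V^h=0$, then $\La^h$ is semisimple of rank $|G|$.
\end{cor}

\begin{proof}
Givental's action preserves tautological classes and does not change the Frobenius algebra. It remains to apply Lemma \ref{ind-lem}.
\end{proof}

\section{The dilogarithmic mirror}\label{mirror-sec}

\subsection{The Bethe algebra}\label{bethe-sec}

By an \emph{invertible} polynomial we mean a sum of Fermat, chain and loop polynomials (see \cite{KS}). Thus $w=\sum_{i=1}^n\prod_jx_j^{E_{ij}}$, where the $i$th monomial is $x_i^{a_i}$ or $x_i^{a_i}x_{\sigma(i)}$. Here $a_i\ge2$, and $\sigma$ is a partially defined injection without fixed points. We denote by $G_w$ the group of all diagonal symmetries.

We treat two situations together.
\begin{itemize}
\item[(a)] The polynomial $w$ is invertible, $E$ is its matrix of exponents, $G=G_w$, and $h\in G$ is arbitrary.
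\item[(b)] The pair $(w,G)$ is arbitrary, $V^h=0$, and $E$ is any nonsingular integer matrix with $G=\exp(2\pi iE^{-1}\Z^n)$.
\end{itemize}
In both cases $G=\exp(2\pi iL)$ for the lattice $L=E^{-1}\Z^n$. We put
$$m_j=\prod_iu_i^{E_{ij}},\qquad \omega_s=u^{Es}\,\dlog u_1\wedge\ldots\wedge\dlog u_n\quad(s\in L).$$
We say that $\omega_s$ belongs to the sector $\exp(2\pi is)$. In case (a), $\omega_q=du_1\wedge\ldots\wedge du_n$.

In case (a), $i\in I$ implies $\sigma(i)\in I$ whenever $\sigma(i)$ is defined. Hence
\begin{equation}\label{block-eq}
E_{ij}=0\quad\text{for } i\in I,\ j\notin I .
\end{equation}
Let $E'$ and $E''$ be the diagonal blocks of $E$ indexed by $I$ and by its complement, and split vectors accordingly as $s=(s',s'')$. Then $w'$ is invertible with matrix $E'$, and $G'=G_{w'}$. The group $K$ is the quotient of $E''^{-1}\Z^{n-|I|}$ by $\Z^{n-|I|}$. All this holds trivially in case (b), where $I$ is empty.

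By \eqref{block-eq}, the monomials $m_j$ with $j\notin I$ involve only the variables $u_i$ with $i\notin I$. So the set
$$P_h=\{u:\ u_i=0\text{ for }i\in I,\ \ u_j\ne0\text{ and } m_j=1-\tau_j\text{ for }j\notin I\}$$
consists of $|\det E''|=|K|$ points. For $\tau\in\C^*$, let $U_\tau(m)$ be the germ at $m=1-\tau$ defined by
$$m\frac{dU_\tau}{dm}=-\log\frac{1-m}{\tau},\qquad U_\tau(1-\tau)=0,$$
where the logarithm vanishes at $m=1-\tau$. Thus $U_1=\Li_2$, and in general $U_\tau=\Li_2(m)+\log\tau\log m+\mathrm{const}$. The germ along $P_h$
$$\WW_h=\sum_jU_{\tau_j}(m_j)$$
is a branch of $\sum_j\Li_2(m_j)$, up to a constant and integer multiples of the functions $2\pi i\log u_k$.

\begin{defi}
In case (a), the \emph{Bethe algebra} is $\BB=\C[u]/(F_1,\ldots,F_n)$, where $u_iF_i=1-\prod_j(1-m_j)^{E_{ij}}$.
\end{defi}

The $F_i$ are polynomials, since $u_i$ divides $m_j$ whenever $E_{ij}>0$. The group $\widehat G$ is generated by the $t_j$ with relations $\prod_jt_j^{E_{ij}}=1$. Hence $t_j\mapsto1-m_j$ makes $\BB$ an $R$-algebra.

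\begin{lem}\label{bethe-lem}
The algebra $e_h\BB$ is the Jacobian algebra of the germ $\WW_h$.
\end{lem}

\begin{proof}
At a point of $\operatorname{Spec}e_h\BB$ we have $m_j=1-\tau_j$ for all $j$. Hence $u_j\ne0$ for $j\notin I$, and $m_j=0$ for $j\in I$. For $i\in I$, the value of $F_i$ at such a point equals that of $\partial_i\sum_{j\in I}m_j$. As a function of $(u_i)_{i\in I}$, this sum is $w'^T$ with nonzero coefficients, and its only critical point is the origin. So the point lies in $P_h$. Near $P_h$ we have $u_iF_i=1-\exp(-u_i\partial_i\WW_h)$. Thus $F_i$ and $\partial_i\WW_h$ differ by a unit.
\end{proof}

\subsection{Saito--Givental classes}

Let $F$ be a germ of a function of $n$ variables along a finite set of isolated critical points. Its Brieskorn lattice
$$\widehat H(F)=\Om^n[[z]]/(z\,d-dF\wedge)\,\Om^{n-1}[[z]]$$
is a free $\C[[z]]$-module whose fiber at $z=0$ is $H(F)$. It carries Saito's higher residue pairing \cite{Sa}, which we normalize so that its constant term is the residue pairing. A \emph{good splitting} is a linear section $\spl:H(F)\to\widehat H(F)$ on whose image this pairing does not depend on $z$. We also fix the class $\nu\in H(F)$ of a volume form.

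Suppose first that $F$ is Morse. The stationary phase expansions of
$$(2\pi z)^{-n/2}\int e^{-(F-F(p))/z}\omega$$
at the critical points $p$ identify $\widehat H(F)$ with $\bigoplus_p\C[[z]]$, and the pairing with $\sum_pa_p(z)b_p(-z)$. A good splitting then becomes a series $\RR(z)^{-1}$ as in Section \ref{op-sec}. Following Givental \cite{Gi1}, we let $\Om(F,\spl,\nu)$ be the transform by $\RR$ of the topological theory
$$(a_1,\ldots,a_r)\mapsto\sum_p\nu_p^{2-2g-r}a_{1,p}\cdots a_{r,p}.$$

For general $F$, extend $\spl$ and $\nu$ over the base of a miniversal deformation, holomorphically in each order in $z$. This gives classes over the complement of the caustic. If they extend holomorphically, we define $\Om(F,\spl,\nu)$ as their value at the origin (cf.~\cite{Mi}).

\begin{lem}\label{B-lem}
Fix $F$ and $\nu$. If the classes extend for one good splitting and one choice of extensions, then they do so for all, and the value at the origin depends only on $\spl$ and $\nu$. Furthermore,
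\begin{equation}\label{B-eq}
\Om(F,\spl\circ\RR^{-1},\nu)=\RR.\Om(F,\spl,\nu),\qquad \Om_{g,r}(F,\spl,b\nu)=b^{2-2g-r}\,\Om_{g,r}(F,\spl,\nu)
\end{equation}
for $b\in\C^*$.
\end{lem}

\begin{proof}
Both formulas hold for Morse functions. Two families of good splittings differ by a holomorphic family of series $\RR$, which acts by a finite graph sum. This proves everything except independence of the extension $\nu_t$ of $\nu$.

Let $\nu_t+f_t$ be another extension, with $f_0=0$. For small $t$ and $|\varepsilon|<2$, the classes attached to $\nu_t+\varepsilon f_t$ are meromorphic, with poles at most along the caustic. By the dilaton equation, their $k$th derivative in $\varepsilon$ at $0$ is obtained from the classes of $\nu_t$ by inserting $-\psi f_t$ at $k$ new markings and forgetting these markings. These derivatives are holomorphic, and for $k>0$ they vanish at $t=0$. Hence there are no poles, and the value at $t=0$ does not depend on $\varepsilon$.
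\end{proof}

The Frobenius algebra of $\Om(F,\spl,\nu)$ is the Jacobian algebra of $F$, identified with $H(F)$ by means of $\nu$. By \eqref{B-eq}, a CohFT similar to $\Om(F,\spl,\nu)$ is isomorphic to $\Om(F,\spl,b\nu)$ for some $b\in\C^*$.

We use the mirror theorem for reduced theories in the following form.

\begin{thm}[He--Polishchuk--Shen--Vaintrob \cite{HPSV}; see also \cite{Kr}, \cite{HLSW}]\label{hpsv-thm}
Let $w$ be invertible. The standard monomial basis of $H(w^T)$ consists of forms $u^k\,du$ with $0\le k_i<a_i$, and it spans the image of a good splitting $\spl^{\rm st}$. Each sector of $H(w^T)$ is concentrated in one weighted degree. The theory $\Om(w^T,\spl^{\rm st},du)$ is defined, and it is similar to $\La^{\red}(w,G_w)$ by a map preserving the sectors.
\end{thm}

The higher genus statement is deduced from the identification of the Frobenius manifolds by Teleman's theorem \cite{Te}, so it holds for classes. The sign convention for $z$ is immaterial: replacing $w^T$ by $-w^T$ amounts to rescaling the variables, which is a similarity.

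\begin{lem}\label{cube-lem}
Every element of the standard basis has the form $\omega_s$ with $s\in[0,1]^n$.
\end{lem}

\begin{proof}
We have $u^kdu=\omega_s$, where $s_i=(k_i+1-s_{\sigma(i)})/a_i$. Here $s_{\sigma(i)}$ is omitted if $\sigma(i)$ is undefined. The right side defines a contraction of ${\mathbb R}^n$ that preserves $[0,1]^n$. So its fixed point lies in this cube.
\end{proof}

\subsection{An integral in one variable}

For $\tau\in\C^*$ put $m_0=1-\tau$, and define in $\C[[m-m_0,z]]$
\begin{equation}\label{amp-eq}
A_\tau(m,z)=\Big(\frac{1-m}{\tau}\Big)^{-1/2}\exp\Big(-\frac z{24}-\sum_{l\ge2}\frac{B_l}{l!}\Li_{2-l}(m)\,z^{l-1}\Big).
\end{equation}
The series $e^{-U_1/z}A_1$ is the asymptotic expansion of the quantum dilogarithm $e^{-z/24}\prod_{k\ge0}(1-e^{kz}m)^{-1}$. The function $\tau^{-1/2}A_\tau$ does not depend on $\tau$, apart from the choice of a square root.

We define $\C[[z]]$-linear functionals $M_{\tau,s}$ on $\C[[m-m_0,z]]$, which are normalized versions of $\int f\,m^se^{-U_\tau/z}\dlog m$. If $\tau\ne1$, put $y=\log(m/m_0)$. Then $U_\tau$ has a Morse point at $y=0$, with second derivative $m_0/\tau$. We let $M_{\tau,s}(f)$ be the stationary phase expansion of
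$$\Big(\frac{m_0}{2\pi z\tau}\Big)^{1/2}\int f\,e^{sy}e^{-U_\tau/z}\,dy .$$
If $\tau=1$, we use the coordinate $\mu=\Li_2(m)$. We write $f\,m^s\dlog m=\sum_kf_k(z)\mu^{s+k}\dlog\mu$ and put
$$M_{1,s}(f)=\sum_{k\ge0}f_k(z)\,z^k\,s(s+1)\cdots(s+k-1).$$

\begin{lem}\label{mellin-lem}
One has $M_{\tau,s}(A_\tau)=\ell_\tau(s,z)$.
\end{lem}

\begin{proof}
Both sides are series in $z$ with constant term $1$ whose coefficients are polynomials in $s$.

\smallskip\noindent
{\bf Step 1}. \emph{The ratio does not depend on $s$.} The functional $M_{\tau,s}$ is continuous in the adic topology. By integration by parts, it vanishes on the image of
$$\nabla=z\,m\partial_m+zs-m\frac{dU_\tau}{dm}.$$
This operator is topologically nilpotent, so $M_{\tau,s}\circ e^\nabla=M_{\tau,s}$. With $\delta=m\partial_m$ we have
$$(e^{z\delta}-1)\sum_{l\ge0}\frac{B_l}{l!}\Li_{2-l}(m)z^{l-1}=\delta\Li_2(m)=-\log(1-m).$$
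It follows that $e^\nabla A_\tau=e^{sz}\tau^{-1}(1-m)A_\tau$. Hence
$$M_{\tau,s}(mA_\tau)=(1-\tau e^{-sz})\,M_{\tau,s}(A_\tau).$$
By definition, $M_{\tau,s}(mf)$ equals $(1-\tau)M_{\tau,s+1}(f)$ for $\tau\ne1$ and $zs\,M_{1,s+1}(f)$ for $\tau=1$. Thus $M_{\tau,s}(A_\tau)$ satisfies the first equation of \eqref{ell-eq}. The coefficients of the ratio are therefore periodic polynomials in $s$, so they are constant.

\smallskip\noindent
{\bf Step 2}. \emph{The case $\tau=1$.} We have $M_{1,0}(A_1)=A_1(0,z)=e^{-z/24}$. On the other side, $c_1(1)=1/2$, and $c_k(1)B_{k+1}=0$ for $k\ge2$. Hence $\ell_1(0,z)=e^{-z/24}$ as well.

\smallskip\noindent
{\bf Step 3}. \emph{For $\tau\ne1$ the ratio does not depend on $\tau$.} Put $\lambda=\log\tau$. The form
$$m^s\exp\big(-(\Li_2(m)+\lambda\log m)/z\big)\,\tau^{-1/2}A_\tau\,\dlog m$$
is annihilated by $z\partial_\lambda+\partial_s$, and so is its stationary phase expansion at $m_0$. The function $\Li_2(1-\tau)+\log\tau\log(1-\tau)+\Li_2(\tau)$ is locally constant. Hence the logarithm of this expansion is, up to a term depending only on $z$,
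$$\Li_2(\tau)/z-B_1(s)\Li_1(\tau)+\log M_{\tau,s}(A_\tau).$$
If we replace $M_{\tau,s}(A_\tau)$ by $\ell_\tau(s,z)$, this expression becomes
$$\sum_{l\ge0}\frac{(-1)^lB_l(s)}{l!}\Li_{2-l}(\tau)z^{l-1},$$
which is also annihilated by $z\partial_\lambda+\partial_s$. By Step 1, the ratio is then annihilated by $\partial_\lambda$.

\smallskip\noindent
{\bf Step 4}. Let $\tau\to\infty$. Coefficient by coefficient, $U_\tau$ tends to $-y^2/2$ and $A_\tau$ tends to $e^{-y/2+z/24}$. Therefore $M_{\tau,s}(A_\tau)$ tends to
$$\exp\big(z/24-z(s-\tfrac12)^2/2\big)=\exp\big(-zB_2(s)/2\big).$$
This is also the limit of $\ell_\tau(s,z)$, since $c_1(\tau)\to1$ and $c_k(\tau)\to0$ for $k\ge2$. So the ratio is $1$.
\end{proof}

\subsection{The mirror theorem}

Put $A_h=\prod_jA_{\tau_j}(m_j,z)$. We call $s\in L\cap[0,1]^n$ \emph{admissible} if $\omega_s$ is holomorphic along $P_h$ and has nonzero class in $H(\WW_h)$.

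\begin{thm}\label{mirror-thm}
Assume that we are in case {\rm(a)} or {\rm(b)} of Section \ref{bethe-sec}.

\noindent
{\rm(i)} The classes of $A_h\omega_s$ in $\widehat H(\WW_h)$, for admissible $s$, span the image of a good splitting $\spl_h$.

\noindent
{\rm(ii)} There is a constant $b_h\in\C^*$ and an isomorphism of CohFTs
$$\La^h\simeq\Om(\WW_h,\spl_h,b_h\,\omega_q)$$
preserving the sectors. In particular, the right side is defined.
\end{thm}

\begin{proof}
{\bf Step 1}. \emph{Coordinates.} Near $p\in P_h$ choose branches of $\log u_k$ for $k\notin I$. For $j\notin I$ put $y_j=\sum_{k\notin I}E_{kj}\log u_k$, so that $m_j=e^{y_j}$. For $j\in I$ put $\mu_j=\Li_2(m_j)$. Define holomorphic functions $f_i$, $i\in I$, by
$$\sum_{i\in I}E_{ij}f_i=\log(\mu_j/m_j)+\sum_{k\notin I}E_{kj}\log u_k\qquad(j\in I),$$
and put $v_i=u_ie^{f_i}$. Then $(v,y)$ are coordinates near $p$, and $\mu_j=\prod_{i\in I}v_i^{E_{ij}}$. Hence
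$$\WW_h=w'^T(v)+\sum_{j\notin I}U_{\tau_j}(e^{y_j}).$$

The second sum is a Morse function of $y$. We integrate it out by stationary phase, using the same square roots of the Hessians at all points $p$. This identifies $\widehat H(\WW_h)$ with $\bigoplus_{p\in P_h}\widehat H(w'^T)$. A miniversal deformation of $\WW_h$ is obtained by deforming the copies of $w'^T$, and stationary phase expansions can be computed one group of variables at a time. So the identification respects the pairings and the Saito--Givental classes. Let $\spl_0$ be the sum of the copies of $\spl^{\rm st}$. It is a good splitting.

As $p$ varies, $y(p)=y^0+2\pi i\,k(p)$, where $y^0$ is fixed and the integer vectors $k(p)$ run over representatives of the cokernel of the transpose of $E''$. This cokernel is the character group of $K$. Consequently, the map
$$\jmath:\bigoplus_{\ga\in G}H(w'^T)_{\ga'}\to H(\WW_h),\qquad (\ga,x)\mapsto\big(e^{\theta''(\ga)\cdot y(p)}\,x\big)_{p\in P_h},$$
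is an isomorphism. Indeed, on each coset of $K$ its matrix is the character table of $K$, up to rescaling of rows and columns.

\smallskip\noindent
{\bf Step 2}. \emph{The splitting.} Suppose that $\omega_s$ is holomorphic along $P_h$. Let $\omega'_{s'}$ be the corresponding monomial form in the variables $v$. From the definition of the coordinates,
$$\omega_s=\pm\frac1{|K|}\prod_{j\in I}\Big(\frac{m_j}{\mu_j}\Big)^{s_j}\frac{\dlog m_j}{\dlog\mu_j}\cdot\omega'_{s'}\wedge\bigwedge_{j\notin I}e^{s_jy_j}dy_j .$$
In $\widehat H(w'^T)$ every holomorphic monomial form $\omega'_{a}$ satisfies $[\mu_j\omega'_{a}]=za_j[\omega'_{a}]$. To see this, contract $\omega'_a$ with the linear vector field $\mu_j\partial/\partial\mu_j$ and apply $z\,d-dw'^T\wedge$. These are exactly the relations used to define $M_{1,s}$. Lemma \ref{mellin-lem}, applied to each of the $n$ factors, now shows that the component of $[A_h\omega_s]$ at $p$ is
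\begin{equation}\label{class-eq}
C\,e^{s''\cdot y(p)}\prod_{j=1}^n\ell_{\tau_j}(s_j,z)\cdot[\omega'_{s'}],
\end{equation}
where $C\ne0$ does not depend on $p$ or $s$. We have $m_j=1-\tau_j$ in the Jacobian algebra, so $A_h\omega_s$ and $\omega_s$ have the same class in $H(\WW_h)$.

Let $s$ be admissible and $\ga=\exp(2\pi is)$. By \eqref{class-eq}, $\omega'_{s'}$ has nonzero class in $H(w'^T)_{\ga'}$. This sector lies in a single degree, and $z$ has positive degree. Hence $[\omega'_{s'}]$ lies in the image of $\spl^{\rm st}$. Next, $s_j=\theta_j(\ga)$ unless $s_j=1$ and $\theta_j(\ga)=0$. Since $\ell_\tau(1,z)=\ell_\tau(0,z)$ and $e^{y_j(p)}=1-\tau_j$, the class $[A_h\omega_s]$ is a nonzero constant multiple of
$$\spl_0\,\jmath\,\RR_h(z)^{-1}(\ga,\omega'_{s'}).$$

The elements $(\ga,\omega'_{s'})$ so obtained span the source of $\jmath$. Indeed, let $\ga\in G$, and let $\omega'_{s'}$ be an element of the standard basis in the sector $\ga'$. By Lemma \ref{cube-lem}, the entries of $s'$ lie in $[0,1]$. Hence $(s',\theta''(\ga))$ is admissible. Thus the classes in (i) span the image of the splitting
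\begin{equation}\label{spl-eq}
\spl_h=\spl_0\circ\jmath\,\RR_h^{-1}\jmath^{-1}.
\end{equation}

\smallskip\noindent
{\bf Step 3}. \emph{The theory of $\spl_0$.} By \eqref{class-eq}, the class of $\omega_q$ is a nonzero multiple of $\nu=\jmath(J,dv)$. Write $\Om'=\Om(w'^T,\spl^{\rm st},dv)$. By the second formula of \eqref{B-eq}, the value of $\Om(\WW_h,\spl_0,\nu)$ on the vectors $\jmath(\ga_i,x_i)$ is
\begin{equation}\label{sum-eq}
\sum_{p\in P_h}e^{d''\cdot y(p)}\ \Om'_{g,r}(x_1,\ldots,x_r),\qquad d=\sum_i\theta(\ga_i)-(2g-2+r)q .
\end{equation}
By Theorem \ref{hpsv-thm}, $\Om'_{g,r}(x_1,\ldots,x_r)$ vanishes unless $\exp(2\pi id)\in K$. In that case the sum over $p$ equals $|K|e^{d''\cdot y^0}$ if \eqref{sel-eq} holds in $G$, and is zero otherwise. Moreover,
$$|K|e^{d''\cdot y^0}=|K|^g\cdot\big(|K|^{-1}e^{-2q''\cdot y^0}\big)^{g-1}\prod_ie^{(\theta''(\ga_i)-q'')\cdot y^0}.$$
Hence $\Om(\WW_h,\spl_0,\nu)$ is similar to $\Ind\Om'$. By Theorem \ref{hpsv-thm}, it is then similar to $\Ind\La^{\red}(w',G')$. Both similarities preserve the sectors.

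\smallskip\noindent
{\bf Step 4}. In particular, the residue pairing pairs the sectors $\ga$ and $\ga^{-1}$. So $\jmath\,\RR_h\jmath^{-1}$ satisfies the symplectic condition, and \eqref{spl-eq} is a good splitting. This proves (i).

The series $\RR_h$ is scalar on each sector, so it commutes with the similarities of Step 3. By Lemma \ref{B-lem}, $\Om(\WW_h,\spl_h,\nu)$ is defined and is similar to $\RR_h.\Ind\La^{\red}(w',G')$. By Theorem \ref{giv-thm}, it is similar to $\La^h$. Rescaling $\nu$ turns the similarity into an isomorphism.
\end{proof}

\begin{cor}\label{ring-cor}
Let $w$ be invertible and $G=G_w$. The CohFT with coefficients in $R$ is the direct sum, over all $h$, of the Saito--Givental theories of the branches $\WW_h$, with volume form $b\,du$ for a unit $b\in R$. All its classes are tautological. There is an isomorphism of $R$-algebras $\BB\simeq\HH$ that takes $u^k$ into the sector $J\exp(2\pi iE^{-1}k)$.
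\end{cor}

\begin{proof}
Put $b=\sum b_he_h$ and apply Theorem \ref{mirror-thm}. Saito--Givental classes are limits of tautological classes, hence tautological. The last assertion follows by comparing the Frobenius algebras and using Lemma \ref{bethe-lem}.
\end{proof}

\section{Calabi--Yau models and simple singularities}\label{ex-sec}

\subsection{Specializations of Gromov--Witten theory}

Let $(w,G)$ be arbitrary and $V^h=0$. The diagonal torus acts on the orbifold $[V/G]$ with fixed locus $BG$. The localized virtual structure sheaf of the moduli stack of stable maps to $[V/G]$ is the class $1/\lambda_{-1}\big((R\pi_*\bigoplus\LL_j)^\vee\big)$ on $\Mb_{g,r}(BG)$. Here $\LL_j$ are the line bundles associated with the universal $G$-bundle. We evaluate the equivariant parameters at $h$ and take the Chern character. This gives classes
$$GW^h_{g,r}(\ga_1,\ldots,\ga_r)=|G|^g\Big\langle\prod_j\Td_{\tau_j}(R\pi_*\LL_j)\Big\rangle\in H^*(\Mb_{g,r}),$$
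where we now average over $G$-bundles with monodromies $\ga_i$.

\begin{thm}\label{gw-thm}
For suitable constants $b,b'\in\C^*$ one has
$$\La^h\simeq\Om(\WW_h,\spl_h,b\,\omega_q),\qquad GW^h\simeq\Om(\WW_h,\spl_h,b'\omega_0).$$
Thus the two theories have the same state space, metric and $\RR$-matrix, and differ only in the choice of the unit.
\end{thm}

\begin{proof}
The first isomorphism is case (b) of Theorem \ref{mirror-thm}. Formulas \eqref{sel-eq} and \eqref{rank-eq}, Lemma \ref{av-lem} and Chiodo's formula hold for $G$-bundles with $(q,J)$ replaced by $(0,1)$. The proof of Theorem \ref{giv-thm} then shows that $GW^h$ is similar to the transform by $\RR_h$ of a topological theory. This theory takes the value $|G|^g$ if $\prod\ga_i=1$, and $0$ otherwise.

Steps 1 and 2 of the proof of Theorem \ref{mirror-thm} do not involve $q$. For the volume form $\omega_0$, formula \eqref{sum-eq} holds with $q$ replaced by $0$. It gives a theory similar to the same topological theory. We conclude as in Step 4.
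\end{proof}

\begin{ex}
Let $w$ be homogeneous of degree $d$ and $G=\langle J\rangle$. Every $h\ne1$ has $V^h=0$, and all the $\tau_j$ equal one root of unity $\tau$. On the basis of $e_h\HH$ defined by $\varrho$, the classes in all sectors are
$$\La^h_{g,r}=d^{\,g}\big\langle\Td_\tau(R\pi_*\LL)^n\big\rangle ,$$
where $\LL$ is the universal $d$-spin bundle. The mirror is the function $\sum\Li_2(m_j)$ on the torus $u^d=m_1\cdots m_n$. Its critical points give the relation $u^d=(1-\tau)^n$, in agreement with \cite[Sec.~6.3]{PV}.

For $d=n$ the orbifold $[V/G]$ is Calabi--Yau, and its crepant resolution is the canonical bundle of ${\mathbb P}^{n-1}$. So the components with $h\ne1$ correspond to equivariant specializations of this local model. They are semisimple and given in every genus by an explicit graph sum.
\end{ex}

\subsection{Simple singularities}

The algebras $\HH$ of the simple singularities were computed case by case in \cite[Sec.~7]{PV}. For maximal groups, the relations found there are the Bethe equations, with no rescaling of the generators. This gives an independent check of Corollary \ref{ring-cor}.

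\medskip\noindent
{\bf Type $A_{d-1}$}, $w=x^d$. Here $t=1-u^d$, and
$$F=(1+t+\ldots+t^{d-1})\,u^{d-1}.$$

\noindent
{\bf Type $D_{d+1}$}, $w=x^d+xy^2$. Here $m_1=u_1^du_2$ and $m_2=u_2^2$. With $t_j=1-m_j$,
$$F_1=(1+t_1+\ldots+t_1^{d-1})\,u_1^{d-1}u_2,\qquad F_2=t_2^2u_1^d+(1+t_2)\,u_2 .$$
In the notation of \cite[Sec.~7.2]{PV}, $u_1=u$, $u_2=v$, $t_2=t$ and $t_1=t^{-2}$.

\medskip\noindent
{\bf Type $E_7$}, $w=x^3+xy^3$. Here $m_1=u_1^3u_2$ and $m_2=u_2^3$, and
$$F_1=(1+t_1+t_1^2)\,u_1^2u_2,\qquad F_2=t_2^3u_1^3+(1+t_2+t_2^2)\,u_2^2 .$$
In the notation of \cite[Sec.~7.4]{PV}, $u_1=v$, $u_2=u$, $t_2=t$ and $t_1=t^{-3}$.

\medskip
The types $E_6$ and $E_8$ are sums of two singularities of type $A$, and their algebras are the corresponding tensor products.

\end{document}
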